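\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Burch}{Burch}
\DeclareMathOperator{\ad}{ad}
\newcommand{\krank}{k\text{-}\operatorname{rank}}
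\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\del}{\partial}
\newcommand{\hE}{\widehat{E}}
\newcommand{\bE}{\overline{E}}
\newcommand{\bHom}{\overline{\operatorname{Hom}}}
\newcommand{\ee}{\mathsf{e}}

\title[$k$ Summands and the Homotopy Lie Algebra]{$k$ Summands of Syzygies and the Center of the Homotopy Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeBellevue and Miller, sharpening a theorem of Dao and Eisenbud, proved that over a local ring of depth zero and Burch index at least $2$ the residue field $k$ is a direct summand of the $n$th syzygy of every nonfree module for $n\geq5$. We characterize the rings for which such a statement holds, in any depth. If $R$ is not a hypersurface, then a given syzygy of $k$ splits off from all high syzygies of all modules of infinite projective dimension if and only if it splits off from a later syzygy of $k$ and the homotopy Lie algebra of $R$ has zero center. Over these rings the ratio of the number of $k$ summands to the Betti number converges, exponentially fast, to a limit that does not depend on the module. For Burch index at least $2$ we also give a sharp lower bound for the number of $k$ summands, valid for all $n\geq5$ with no Golod hypothesis.
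\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the local rings $(R,\m,k)$ over which $k$ splits off from the high syzygies of every nonfree module, and counts the copies that split off. Dao and Eisenbud \cite{DE} found that this happens when $R$ has depth zero and Burch index at least $2$. DeBellevue and Miller \cite[Theorem~A]{DM} then showed that over such a ring $\syz_n M$ has a $k$ summand for every nonfree $M$ and every $n\geq5$. That range of $n$ is best possible \cite[Example~3.6]{DE}, so what can be improved is the hypothesis on the ring and the number of summands.

Several results show that the Burch index is not the whole story. A ring of depth zero and Burch index $1$ has the property exactly when some syzygy of its Burch ideal has a $k$ summand \cite[Theorem~3.1]{DE}. When $\m^3=0$, a $k$ summand in a positive syzygy of $k$ forces one in some syzygy of every nonfree module, by work of Lescot \cite{Les}. When $\m$ is decomposable, Nasseh and Takahashi \cite{NT,Tak} find $\m=\syz_1k$ as a summand of a sum of syzygies of any module of infinite projective dimension.

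An obvious necessary condition for any result of this kind is that a syzygy of $k$ be a direct summand of a later one. This holds for singular Burch rings \cite[Proposition~5.10]{DKT}, for singular Golod rings \cite[Theorem~1.1]{CDEKPU}, and for nontrivial fiber products. Cuong and Kobayashi study the condition in \cite{CK} and ask whether a similar property passes to all modules \cite[Problem~2.15(b)]{CK}. Our main result, proved as Theorem~\ref{thm:general}, is that there is exactly one further obstruction. It lies in the homotopy Lie algebra $\pi(R)$. We write $\beta_n(M)$ for the $n$th Betti number of $M$.

\begin{introthm}\label{intro:general}
Let $(R,\m,k)$ be a local ring that is not a hypersurface, and let $h\geq0$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Every finitely generated module of infinite projective dimension has a syzygy with $\syz_hk$ as a direct summand.
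\item There are integers $N\geq1$ and $n_0\geq0$ such that $(\syz_hk)^{\beta_n(M)}$ is a direct summand of $\syz_{n+N}M$ for all finitely generated $M$ and all $n\geq n_0$.
\item The module $\syz_hk$ is a direct summand of $\syz_pk$ for some $p>h$, and the center of $\pi(R)$ is zero.
\end{enumerate}
\end{introthm}

The case $h=0$ is that of $k$ summands. The conditions hold for some rings of Burch index $0$. They also hold, with $h=\depth R$, for every Golod ring that is not a hypersurface and whose minimal resolution over the ambient regular ring has entries generating the maximal ideal; see Theorem~\ref{thm:golod}. For comparison, Kobayashi and Mifune \cite{KM} show that over any Golod ring $k$ can be built from any nonzero object of the singularity category with a bounded number of extensions. In Theorem~\ref{intro:general} no extensions are used.

We turn to the number $\krank(\syz_nM)$ of $k$ summands, which is asked for in \cite[Question~3.7]{ADDNT}. For Burch index at least $2$, exponential growth along a subsequence is noted in \cite{DM}, and an exponential lower bound is stated there for Golod modules. Theorem~\ref{thm:growth} gives the exact asymptotics for all modules.

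\begin{introthm}\label{intro:growth}
Suppose that $R$ satisfies the conditions of Theorem~\ref{intro:general} with $h=0$. There are real numbers $\lambda>1$, $\delta>0$ and $0<\kappa<1$, depending only on $R$, such that for each finitely generated nonfree module $M$ there is $c_M>0$ with
\[
\beta_n(M)=c_M\lambda^n\bigl(1+O(\kappa^n)\bigr)
\quad\text{and}\quad
\krank(\syz_nM)=\delta\,c_M\lambda^n\bigl(1+O(\kappa^n)\bigr).
\]
\end{introthm}

In the setting of \cite[Theorem~A]{DM} the constants in condition (2) can be made explicit. The following is proved as Theorem~\ref{thm:burch}; the integer $r(R)$ is read off from the defining ideal of $R$ in Definition~\ref{dfn:r}.

\begin{introthm}\label{intro:burch}
Let $R$ be a local ring of depth $0$ with $\Burch(R)\geq2$. Then $r(R)\geq1$, and for every finitely generated module $M$ and every $n\geq5$,
\[
\krank(\syz_nM)\geq r(R)\,\beta_{n-4}(M).
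\]
The inequality also holds for $n=4$ if $\soc(R)M=0$, in particular if $M$ is Golod.
\end{introthm}

Equality can occur. For Golod modules this yields the bound of \cite[Theorem~B]{DM} with $r(R)$ in place of $\binom b2$, where $b=\Burch(R)$. Some change of constant is unavoidable: Example~\ref{exa:counter} shows that the bound with $\binom b2$, as stated in the arXiv version of \cite{DM}, fails for every $b\geq3$.

Section~\ref{sec:background} recalls the homotopy Lie algebra and stable cohomology. Section~\ref{sec:prelim} contains the facts about enveloping algebras through which the center enters. In Section~\ref{sec:general} we prove Theorem~\ref{intro:general}. The idea is that, up to a controlled error, one fixed map between syzygies of $k$ factors through the high syzygies of every module of infinite projective dimension, and that the identity of a syzygy of $k$ factors through a syzygy of this map. Section~\ref{sec:growth} treats growth, and Sections~\ref{sec:burch} and~\ref{sec:golod} treat Burch rings and Golod rings. Outside the setting of Theorem~\ref{intro:burch}, we do not obtain an explicit value of $N$.

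\section{Background}\label{sec:background}

\begin{chunk}\label{chu:conventions}
Throughout, $(R,\m,k)$ is a commutative Noetherian local ring that is not regular, $e=\edim R$, and modules are finitely generated. (Regular rings count as hypersurfaces in the statements above.) Syzygies are taken in minimal free resolutions, and $X\mid Y$ means that $X$ is isomorphic to a direct summand of $Y$. The largest $n$ with $k^n\mid X$ is
\[
\krank(X)=\dim_k\,(\soc X+\m X)/\m X .
\]
This number is additive on direct sums and is unchanged by completion.

In the \emph{stable category} one works modulo the maps that factor through a free module; there $\syz_n$ is an $R$-linear functor. No syzygy of $k$ has a nonzero free summand \cite[Corollary~1.3]{Dut}. So if $X$ is a direct sum of syzygies of $k$, any endomorphism of $X$ that factors through a free module has image in $\m X$. By Nakayama's lemma, if the identity of $X$ factors through $Y$ in the stable category, then $X\mid Y$.
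\end{chunk}

\begin{chunk}\label{chu:acyclic}
Let $\varepsilon\colon G\to k$ be the acyclic closure of $k$. It is a graded-commutative dg algebra and a minimal free resolution of $k$. It contains the Koszul complex $K$ on a minimal generating set of $\m$ as a dg subalgebra and as a degreewise direct summand \cite[\S6.3]{Avr}. The product formula for the Poincar\'e series of $k$ \cite[\S7.1]{Avr} shows that $\beta_n(k)$ is nondecreasing in $n$, and that it tends to infinity unless $R$ is a hypersurface.
\end{chunk}

\begin{chunk}\label{chu:lie}
Set $E=\Ext_R(k,k)=\HH(\Hom_R(G,G))$, with the composition product, and $E^+=E^{\geq1}$. We have $E^n=\Hom_R(\syz_nk,k)$. The algebra $E$ is the enveloping algebra of the \emph{homotopy Lie algebra} $\pi=\pi(R)\subseteq E^+$, whose elements are represented by chain derivations of $G$ \cite[Theorem~10.2.1]{Avr}. Thus $E$ is a Hopf algebra, with coproduct $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$, in which the elements of $\pi$ are primitive. Commutators are always graded, and the \emph{center} of $\pi$ is $\{z\in\pi:[z,\pi]=0\}$. Unless $R$ is a complete intersection, $\pi$ is infinite dimensional \cite[\S7.3]{Avr}.

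Filter $E$ by the length of products of elements of $\pi$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the associated graded algebra is the tensor product of the exterior algebra on $\pi^{\rm odd}$ and the polynomial algebra on $\pi^{\rm even}$. So for any ordered homogeneous basis of $\pi$, the ordered monomials with no repeated odd factor form a basis of $E$. The primitive elements are spanned by $\pi$ and, in characteristic $p>0$, the $p^i$th powers of the even basis elements. We use the following consequences, in which all elements are homogeneous and nonzero.
\begin{enumerate}[(a)]
\item A primitive element of odd degree lies in $\pi$. A primitive element $x$ of even degree has its leading form in the polynomial algebra. Hence it is a nonzerodivisor, and $xE\cap\pi\subseteq kx$.
\item If $V\subseteq\pi^{\rm odd}$ is a graded subspace on which all squares and brackets vanish, then $VE\cap\pi=V$, and the left annihilator of any $z\in V$ is $Ez$.
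\item If $v\in\pi$, $a\in E$ and $|v|>|a|$, then $va\neq0$.
\item For $a\in E$ and any $n$, both $aE^{\geq n}$ and $E^{\geq n}a$ are nonzero. This follows from (a), because $\pi^2\neq0$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{chu:stable}
We recall stable cohomology from \cite{AV}. The maps that vanish on $G_n$ for $n\gg0$ form a dg ideal $\bHom_R(G,G)$ in $\Hom_R(G,G)$. Let $\bE$ be its cohomology, and let $\hE$ be the cohomology algebra of the quotient. An element of $E$ that comes from $\bE$ is killed on the left by $E^{\geq n}$ for large $n$, so it is zero by \ref{chu:lie}(d). This gives Martsinkovsky's exact sequence \cite{Mar}
\[
0\longrightarrow E\longrightarrow\hE\xrightarrow{\ \eth\ }\bE\longrightarrow0,
\qquad \eth[\phi]=[\del\phi],
\]
where $\eth$ has cohomological degree $1$.

A homomorphism $\alpha\colon\syz_{n+i}k\to\syz_nk$ lifts to a map $G_{\geq n+i}\to G_{\geq n}$. Extended by zero, this defines a class $\hat\alpha\in\hE^i$. Up to sign, the construction respects composition and passage to syzygies. Each class arises in this way for all large $n$, and $\hat\alpha=0$ if and only if $\syz_l(\alpha)$ is zero in the stable category for all large $l$.
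\end{chunk}

\section{Preliminaries: separating elements}\label{sec:prelim}

In this section $R$ is not a complete intersection, so $\pi$ has nonzero elements of arbitrarily large degree. Our aim is to find elements $w\in E$ for which the products $awb$ behave like tensors $a\otimes b$.

\begin{definition}
A left $E$-linear map $c\colon E^+\to E$ of degree $d$ is \emph{inner} if there is $y\in E^d$ with $c(a)=ay$ for all $a$. For $d<0$ this means $c=0$. Inner right $E$-linear maps are defined symmetrically. A homogeneous primitive element of $E$ is \emph{eventually central} if it commutes with $\pi^{\geq n}$ for some $n$. A homogeneous element $w\in E$ is \emph{$n$-separating} if the map
\[
E^{\leq n}\otimes_kE^{\leq n}\longrightarrow E,\qquad a\otimes b\longmapsto awb
\]
is injective.
\end{definition}

\begin{lemma}\label{lem:center}
Suppose that there is a left $E$-linear map $c\colon E^+\to E$, of some degree $d$, that is not inner. If $E$ has a nonzero eventually central primitive element, then the center of $\pi$ is nonzero.
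\end{lemma}

\begin{proof}
Let $Z$ be the span of the homogeneous primitive elements commuting with $\pi^{\geq n}$, where $n$ is chosen so that $Z\neq0$. For homogeneous $x\in Z$ and $v\in\pi^{\geq n}$, applying $c$ to $[x,v]=0$ gives
\begin{equation}\label{eq:commute}
x\,c(v)=(-1)^{|x||v|}v\,c(x).
\end{equation}
We may subtract any inner map from $c$; the result is still not inner.

\emph{Step 1: $c(\pi^{\geq n})\neq0$.} Otherwise, for $a\in\pi$ and $v\in\pi$ of large degree we get $0=c([v,a])=v\,c(a)$. Then $c(a)=0$ by \ref{chu:lie}(c). Since $E^+=E\pi$, this gives $c=0$, a contradiction.

\emph{Step 2: if $V\subseteq Z$ is a finite dimensional graded subspace with $VE\cap\pi\subseteq V$, then there is $y\in E^d$ with $c(x)=xy$ for all $x\in V$.} Choose a nonzero $v\in\pi^{\geq n}$ whose degree exceeds all degrees occurring in $V$ and $c(V)$. Then $v\notin VE$, so there is a linear form $f$ on $E$, supported in degree $|v|$, with $f(v)=1$ and $f(VE)=0$. Put $D(a)=\sum a_{(1)}f(a_{(2)})$. Since $v$ and the elements of $V$ are primitive,
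\[
D(xa)=xD(a)\ \text{ for }x\in V,
\qquad
D(va)=(-1)^{|v||a|}a\ \text{ for }|a|<|v|.
\]
Applying $D$ to \eqref{eq:commute} shows that $y=(-1)^{d|v|}D(c(v))$ works.

\emph{Step 3.} Suppose that $Z$ contains a nonzero $x$ of even degree. By \ref{chu:lie}(a) and Step~2 we may assume $c(x)=0$. As $x$ is a nonzerodivisor, \eqref{eq:commute} contradicts Step~1.

So $Z$ is concentrated in odd degrees, and hence lies in $\pi$. It is the centralizer of an ideal of $\pi$, so it is an ideal. Squares and brackets of its elements are even elements of $Z$, so they vanish. By \ref{chu:lie}(b), Step~2 applies to each $Z^{\leq i}$. The corresponding sets of elements $y$ form a descending chain of nonempty affine subspaces of the finite dimensional space $E^d$, so they have a common point. We may therefore assume $c(Z)=0$.

By Step~1 and \eqref{eq:commute} there is now a homogeneous $v$ with $c(v)\neq0$ and $Z\,c(v)=0$. By \ref{chu:lie}(c), the degrees occurring in $Z$ are bounded. The nonzero elements of highest degree in the ideal $Z$ are central in $\pi$.
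\end{proof}

The next lemma is in the spirit of the $\Delta$-methods of Bergen and Passman \cite{BP}. The grading allows a short direct proof.

\begin{lemma}\label{lem:separating}
If $E$ has no nonzero eventually central primitive element, then it has an $n$-separating element for every $n$.
\end{lemma}

\begin{proof}
Let $E$ act on $\pi$ by the adjoint action, and on tensor powers of $\pi$ through $\Delta$. Call a tensor $\mathbf v=v_1\otimes\dots\otimes v_r$ of nonzero homogeneous elements of $\pi$ \emph{sparse} if $|v_1|>2n$ and $|v_{i+1}|>|v_i|+n$ for all $i$. We claim that for each $m\geq0$ there are sparse tensors, with $|v_1|$ arbitrarily large, that are killed by no nonzero element of $E^{\leq m}$.

This is clear for $m=0$. For $m>0$, choose in turn two tensors $\mathbf v'$ and $\mathbf v''$ that work for $m-1$, and elements $u_1,\dots,u_q\in\pi$ such that no nonzero primitive element of degree $m$ commutes with all the $u_i$. By the hypothesis, and because $E^m$ is finite dimensional, these choices can be made so that
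\[
\mathbf v=\mathbf v'\otimes\mathbf v''\otimes u_1\otimes\dots\otimes u_q
\]
is sparse. Suppose that a homogeneous $a\in E^{\leq m}$ kills $\mathbf v$, and decompose $a\mathbf v$ according to the degrees of its tensor factors. The part in which only the degree of $\mathbf v'$ has changed gives $a\mathbf v'=0$, so we may assume $|a|=m$. For $0<l<m$, the part in which the degrees of $\mathbf v'$ and $\mathbf v''$ have risen by $l$ and $m-l$ shows that the component of $\Delta(a)$ in $E^l\otimes E^{m-l}$ is zero. Thus $a$ is primitive. The part in which only the degree of $u_i$ has changed gives $[a,u_i]=0$. Hence $a=0$, proving the claim.

Take $\mathbf v=v_1\otimes\dots\otimes v_r$ as in the claim for $m=n$. Put $w=v_1\cdots v_r$ and $V_i=\bigoplus_{l=0}^n\pi^{|v_i|+l}$. In any Hopf algebra one has $aw=\sum\pm\ad(a_{(1)})(w)\,a_{(2)}$. So $a\otimes b\mapsto awb$ is the composite
\[
E^{\leq n}\otimes E^{\leq n}\longrightarrow V_1\otimes\dots\otimes V_r\otimes E^{\leq2n}\longrightarrow E
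\]
of the map $a\otimes b\mapsto\sum\pm a_{(1)}\mathbf v\otimes a_{(2)}b$ and multiplication. Multiplication is injective by the PBW theorem, since $V_1,\dots,V_r$ and $\pi^{\leq2n}$ occupy disjoint sets of degrees. The first map sends $a\otimes b$ to $a\mathbf v\otimes b$ plus terms whose degree in $V_1\otimes\dots\otimes V_r$ is smaller. It is therefore injective by the choice of $\mathbf v$.
\end{proof}

\begin{lemma}\label{lem:witness}
Suppose that $E$ has $n$-separating elements for all $n$. If a right $E$-linear map $\rho\colon E^+\to E$ of degree $d$ is not inner, then $\rho(a)\notin E^da$ for some homogeneous $a\in E^+$. If a left $E$-linear map $c\colon E^+\to E$ of degree $d$ is not inner, then $c(b)\notin bE^d$ for some homogeneous $b\in E^+$.
\end{lemma}

\begin{proof}
Since $E^d$ is finite dimensional, there are finitely many homogeneous $a_i\in E^+$ such that the equations $\rho(a_i)=ya_i$ have no common solution $y\in E^d$. By \ref{chu:acyclic} there are linearly independent homogeneous $b_i\in E$ with $|a_i|+|b_i|$ independent of $i$. Let $w$ be $n$-separating for a large $n$, and put $a=\sum a_iwb_i$. If $\rho(a)=ya$, then $\sum(\rho(a_i)-ya_i)wb_i=0$. This forces $\rho(a_i)=ya_i$ for all $i$, a contradiction. The second statement is symmetric.
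\end{proof}

\section{General case}\label{sec:general}

In this section we prove Theorem~\ref{intro:general}. We begin with an action of $\Tor^R(k,k)$ on stable cohomology.

\begin{chunk}\label{chu:action}
Let $A=G\otimes_RG$ and $T=\HH(A)=\Tor^R(k,k)$. As $G$ is graded-commutative, the formula
\[
\bigl((g\otimes g')\star\phi\bigr)(x)=(-1)^{|g'||\phi|}\,g\,\phi(g'x)
\]
makes $\Hom_R(G,G)$ a dg $A$-module, with $\bHom_R(G,G)$ a dg submodule. So $T$ acts on $E$, $\hE$ and $\bE$, with $T_n$ lowering cohomological degree by $n$, and $\eth$ is $T$-linear up to sign.

The algebra $E$ acts on $T$ through the first factor of $G\otimes_RG$. Since each $\theta\in\pi$ is represented by a derivation of $G$,
\begin{equation}\label{eq:leibniz}
\theta(t\star x)=(\theta t)\star x+(-1)^{|\theta||t|}\,t\star(\theta x)
\qquad\text{for }t\in T,\ x\in\hE.
\end{equation}
For $a\in E^n$ and $t\in T_n$ we obtain two scalars,
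\[
\langle a,t\rangle=at\in T_0=k
\qquad\text{and}\qquad
t\star a\in E^0=k .
\]
Up to sign, they are the values of $a$ on the images of $t$ under the isomorphisms $T\cong G\otimes_Rk$ induced by $1\otimes\varepsilon$ and by $\varepsilon\otimes1$. So both pairings are perfect. Note also that $\langle ab,t\rangle=\langle a,bt\rangle$.

Regard $G^*=\Hom_R(G,R)$ as the subcomplex of $\bHom_R(G,G)$ of maps with image in $G_0=R$. Then the map
\begin{equation}\label{eq:bounded}
T\otimes_k\Ext_R(k,R)\longrightarrow\bE,\qquad t\otimes s\longmapsto t\star s
\end{equation}
is bijective; compare \cite{AV,AI,Fer}. Indeed, $\bHom_R(G,G)=G\otimes_RG^*=A\otimes_GG^*$, where $G$ acts on the second factor of $A$. Cycles representing a basis of $T$ define a quasi-isomorphism from a direct sum of shifts of $G$ to $A$. Both are semifree dg $G$-modules, so this is a homotopy equivalence, and it remains one after applying $-\otimes_GG^*$.

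We identify $\Ext_R(k,R)$ with its image in $\bE$. Call $\sigma\in\hE^d$ \emph{basic} if $\eth\sigma$ lies in $\Ext_R^{d+1}(k,R)$. A map of positive cohomological degree kills $G_0$, so $E^+\sigma\subseteq\ker\eth=E$ when $\sigma$ is basic. We get a left $E$-linear map of degree $d$,
\[
c_\sigma\colon E^+\longrightarrow E,\qquad c_\sigma(a)=a\sigma .
\]
For a homomorphism $\alpha\colon\syz_{d+1}k\to\m=\syz_1k$, the construction in \ref{chu:stable} shows that $\hat\alpha$ is basic, and that $\eth\hat\alpha$ is the class of $\alpha$ in $\Ext_R^{d+1}(k,R)$.
\end{chunk}

The following lemma is related to the result of Avramov and Veliche \cite[\S7]{AV} that $E\subseteq\hE$ splits when $E$ has depth at least $2$. Part (1) is also \cite[Proposition~2.7]{CK}.

\begin{lemma}\label{lem:noninner}
Suppose that $\syz_hk\mid\syz_pk$ for some $p>h$.
\begin{enumerate}[\rm(1)]
\item If $R$ is Gorenstein, then it is a hypersurface.
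\item There is a basic element $\sigma$ such that $c_\sigma$ is not inner.
\end{enumerate}
\end{lemma}

\begin{proof}
The split injection defines a left invertible element $\tau\in\hE^{h-p}$.

(1) Left multiplication by $\tau^n$ embeds $E^{n(p-h)}$ in $\hE^0$. When $R$ is Gorenstein, $\hE^0$ is finite dimensional by \eqref{eq:bounded}. Now apply \ref{chu:acyclic}.

(2) Suppose that every $c_\sigma$ is inner. After subtracting elements of $E$, we find for each homogeneous $s\in\Ext_R(k,R)$ an element $\sigma_s$ with $\eth\sigma_s=s$ and $E^+\sigma_s=0$. By \eqref{eq:leibniz}, $a(t\star\sigma_s)=(at)\star\sigma_s$ for all $a\in E$, and this is zero if $|a|>|t|$. Since $\tau$ has negative degree, \eqref{eq:bounded} shows that it is a finite sum of elements $t\star\sigma_s$. So $E^n\tau=0$ for large $n$.

On the other hand, for each $n$ there is a map $a\colon\syz_{p+n}k\to k$ that is nonzero on the summand $\syz_{h+n}k$. Then $a\tau$ is a nonzero element of $E^{h+n}$, a contradiction.
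\end{proof}

\begin{lemma}\label{lem:rho}
Let $\sigma\in\hE^d$ be basic, with $c_\sigma$ not inner. There is a right $E$-linear map $\rho\colon E^+\to E$ of degree $d$ that is not inner and has the following property. If $a\in E^+$ is homogeneous, $t\in T_{|a|+d}$ and $\langle E^da,t\rangle=0$, then
\[
a(t\star\sigma)=\langle\rho(a),t\rangle\in k=E^0 .
\]
\end{lemma}

\begin{proof}
As $c_\sigma$ is not inner, $\sigma\notin E$. By \eqref{eq:bounded}, the map $t\mapsto t\star\sigma$ is injective and the sum $X=E+T\star\sigma$ is direct. Since $E$ is generated by $\pi$ and $\pi\sigma\subseteq E$, formula \eqref{eq:leibniz} gives
\begin{equation}\label{eq:modE}
a(t\star\sigma)\equiv(at)\star\sigma\pmod E\qquad\text{for all }a\in E .
\end{equation}
In particular, $X$ is a left $E$-module. Let $\nu\colon X\to k$ be the augmentation on $E$ and zero on $T\star\sigma$. Define $\rho(a)\in E^{|a|+d}$ by
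\[
\langle\rho(a),t\rangle=\nu\bigl(a(t\star\sigma)\bigr)\qquad\text{for all }t\in T_{|a|+d}.
\]
For $a\in E^+$ we have $\nu(aE)=0$. So \eqref{eq:modE} gives $\langle\rho(ab),t\rangle=\langle\rho(a),bt\rangle=\langle\rho(a)b,t\rangle$, and $\rho$ is right $E$-linear. If $\langle E^da,t\rangle=0$, then $at=0$. In that case $a(t\star\sigma)$ lies in $E^0$ by \eqref{eq:modE}, which proves the stated property.

Suppose that $\rho(a)=ya$ for all $a$, where $y\in E^d$. Define a linear form $\nu'$ on $X$, supported in degree $0$, by $\nu'=\nu$ on $E$ and $\nu'(t\star\sigma)=-\langle y,t\rangle$ for $t\in T_d$. For $a\in E^+$ and $t\in T_{|a|+d}$ we have
\[
\nu'\bigl(a(t\star\sigma)\bigr)=\langle\rho(a),t\rangle-\langle y,at\rangle=0,
\]
so $\nu'(E^+X)=0$. As the second pairing is perfect, there is $y'\in E^d$ with $t\star y'=\nu'(t\star\sigma)$ for all $t\in T_d$. Then $\sigma'=\sigma-y'$ satisfies $\nu'(T\star\sigma')=0$. Applying $\nu'$ to \eqref{eq:leibniz} with $x=\sigma'$ gives $t\star(\theta\sigma')=0$ for all $\theta\in\pi$ and $t\in T_{|\theta|+d}$. Since $\theta\sigma'\in E$, it follows that $\theta\sigma'=0$. Thus $E^+\sigma'=0$ and $c_\sigma$ is inner, a contradiction.
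\end{proof}

Combining these lemmas with those of Section~\ref{sec:prelim} gives the key factorization of the identity.

\begin{proposition}\label{prop:unit}
Suppose that $R$ is not a hypersurface, that $\syz_hk\mid\syz_pk$ for some $p>h$, and that $\pi$ has zero center. Then there are an integer $d\geq-1$, a basic element $\sigma\in\hE^d$, and homogeneous elements $u,v\in\hE$ such that
\[
u\sigma v=1\qquad\text{and}\qquad uE^dv=0 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:noninner}, $R$ is not a complete intersection, and there is a basic $\sigma\in\hE^d$ with $c_\sigma$ not inner. Since $\eth\sigma\neq0$, we have $d\geq-1$. By Lemmas~\ref{lem:center} and~\ref{lem:separating}, there are $n$-separating elements for all $n$. Take $\rho$ from Lemma~\ref{lem:rho}. Lemma~\ref{lem:witness} provides homogeneous $a,b\in E^+$ with
\[
\rho(a)\notin E^da\qquad\text{and}\qquad b\sigma\notin bE^d .
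\]
Let $w$ be $n$-separating, where $n\geq|a|+d$ and $n\geq|b|+d$. Then $\rho(a)\,w\,(b\sigma)$ does not lie in the subspace
\[
W=(E^da)\,w\,E^{|b|+d}+E^{|a|+d}\,w\,(bE^d).
\]
Choose $t\in T$ of the same degree with $\langle W,t\rangle=0$ and $\langle\rho(a)w(b\sigma),t\rangle=1$. Set $u=awb$ and $v=t\star\sigma$.

For each $x\in E^{|b|+d}$ we have $\langle E^dawx,t\rangle=0$, so Lemma~\ref{lem:rho} gives
\[
(awx)v=\langle\rho(a)wx,t\rangle .
\]
Taking $x=b\sigma$ yields $u\sigma v=1$, and taking $x\in bE^d$ yields $uE^dv=0$.
\end{proof}

Arbitrary modules enter through the next lemma. For $j=0$ it says that $\soc(R)F_n\subseteq\syz_{n+1}M$. See \cite{AI} for related computations of $\Ext_R(k,-)$.

\begin{lemma}\label{lem:sandwich}
Let $F$ be the minimal free resolution of a module $M$. For $n>j\geq0$, the inclusion $\syz_{n+1}M\subseteq F_n$ induces a surjection
\[
\Ext_R^j(k,\syz_{n+1}M)\longrightarrow\Ext_R^j(k,F_n).
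\]
\end{lemma}

\begin{proof}
The map factors as
\[
\Ext_R^j(k,\syz_{n+1}M)\longrightarrow\Ext_R^{j-n}(k,F_{\leq n})\longrightarrow\Ext_R^j(k,F_n).
\]
There is an exact triangle $\Sigma^n\syz_{n+1}M\to F_{\leq n}\to M\to$, and $\Ext_R^{j-n}(k,M)=0$. So the first map is onto.

Using an injective resolution of $R$, one sees that $G^*$ is quasi-isomorphic over $R$ to a complex of $k$-vector spaces, and hence to $\Ext_R(k,R)$ with zero differential. As $F$ is minimal,
\[
\Ext_R(k,F_{\leq n})=\HH(G^*\otimes_RF_{\leq n})\cong\Ext_R(k,R)\otimes_RF_{\leq n},
\]
compatibly with the projection $F_{\leq n}\to\Sigma^nF_n$. So the second map is onto.
\end{proof}

For the converse direction we turn a central element into a module. We use mapping cones, as in Carlson's construction of the modules $L_\zeta$ in group cohomology.

\begin{proposition}\label{prop:obstruction}
Suppose that $R$ is not a hypersurface and that $\pi$ has nonzero center. Then there is a module $M$ of infinite projective dimension such that no syzygy of $k$ is a direct summand of a syzygy of $M$.
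\end{proposition}

\begin{proof}
For $C$ in the bounded derived category of $R$-modules, write $\mathcal E(C)$ for the left $E$-module $\Ext_R(C,k)$. It suffices to find $C$ such that $\mathcal E(C)$ is infinite dimensional and is killed by a nonzero homogeneous $y\in E$. Indeed, let $M$ be the cokernel of a sufficiently high differential in the minimal free resolution of $C$. It has infinite projective dimension, and each $\mathcal E(\syz_nM)$ is a truncation of $\mathcal E(C)$, so is killed by $y$. But $y$ does not kill $\mathcal E(\syz_hk)=E^{\geq h}$, by \ref{chu:lie}(d).

We use the following remark twice. Let $C'$ be a shift of the cone of a map $f\colon C\to\Sigma^iC$ with $i>0$. Up to shifts, $\mathcal E(C')$ is an extension of the kernel of $\mathcal E(f)$ by its cokernel. If the dimensions of the graded pieces of $\mathcal E(C)$ are unbounded, then $\mathcal E(f)$ cannot be bijective in all large degrees, so $\mathcal E(C')$ is infinite dimensional.

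Let $z\neq0$ be a homogeneous central element of $\pi$, and form an exact triangle
\[
\Sigma^{|z|-1}k\xrightarrow{\ \iota\ }C\xrightarrow{\ q\ }k\xrightarrow{\ z\ }\Sigma^{|z|}k .
\]
By the remark, $\mathcal E(C)$ is infinite dimensional and is killed by $z^2$. So assume $z^2=0$, and put $E'=E/Ez$. By \ref{chu:lie}(a) and (b), $z$ has odd degree and its annihilator is $Ez=zE$. Thus there is an exact sequence
\begin{equation}\label{eq:cone}
0\longrightarrow Eq\longrightarrow\mathcal E(C)\xrightarrow{\ \mathcal E(\iota)\ }Ez\longrightarrow0
\end{equation}
in which both ends are isomorphic to $E'$. Choose a homogeneous $\gamma\in\mathcal E(C)$ with $\gamma\iota=z$. Then $z\gamma=\omega q$ for some $\omega\in E^{3|z|-1}$.

Each homogeneous $a\in E$ commutes with $z$ up to sign, so there is a map $\tilde a\colon C\to\Sigma^{|a|}C$ with $q\tilde a=aq$ and $\tilde a\iota=\pm\iota a$. Then $\gamma\tilde a\iota=\pm a\gamma\iota$, so $\gamma\tilde a\in\pm a\gamma+Eq$. Multiplying on the left by $z$ gives $\omega aq=\pm a\omega q$. That is,
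\begin{equation}\label{eq:omega}
\omega a=\pm a\omega\quad\text{in }E' .
\end{equation}

Suppose first that $\omega$ is nilpotent in $E'$, and let $r\geq1$ be least with $\omega^r=0$ in $E'$. Then $y=\omega^{r-1}z$ is nonzero. It kills $Eq$, and $ya\gamma=\pm\omega^{r-1}a\omega q=0$ by \eqref{eq:omega}. So $y$ kills $\mathcal E(C)=Eq+E\gamma$.

Suppose now that $\omega$ is not nilpotent in $E'$, and let $C'$ be the cone of $\tilde\omega$. On each end of \eqref{eq:cone}, the map $\mathcal E(\tilde\omega)$ is right multiplication by $\pm\omega$ on $E'$. By \eqref{eq:omega}, the kernel and cokernel of this multiplication are killed on the left by $\omega$. By the snake lemma and the remark, the nonzero element $\omega^4$ kills $\mathcal E(C')$. The graded pieces of $E'$ have unbounded dimension, because $E$ is an extension of two shifted copies of $E'$. So $\mathcal E(C')$ is infinite dimensional.
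\end{proof}

\begin{theorem}\label{thm:general}
Suppose that $R$ is not a hypersurface, and let $h\geq0$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item For each $M$ of infinite projective dimension, $\syz_hk\mid\syz_nM$ for some $n$.
\item There are $N\geq1$ and $n_0\geq0$ such that $(\syz_hk)^{\beta_n(M)}\mid\syz_{n+N}M$ for all $M$ and all $n\geq n_0$.
\item One has $\syz_hk\mid\syz_pk$ for some $p>h$, and $\pi$ has zero center.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). If (1) holds, then taking $M=\syz_{h+1}k$ gives the first part of (3), and Proposition~\ref{prop:obstruction} gives the second.

Assume (3), and take $d,\sigma,u,v$ from Proposition~\ref{prop:unit}. Put $j=d+1$ and $s=\eth\sigma\in\Ext_R^j(k,R)$. Let $H$ be the kernel of the natural map
\[
\Hom_R(\syz_jk,\m)\longrightarrow\Ext_R^j(k,R).
\]
Let $M$ be any module, let $n>j$, and put $\beta=\beta_n(M)$. Apply Lemma~\ref{lem:sandwich} to the classes $s\otimes f$, where $f$ runs through a basis of $F_n$. This gives homomorphisms
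\begin{equation}\label{eq:factor}
(\syz_jk)^\beta\longrightarrow\syz_{n+1}M\longrightarrow\m F_n=\m^{\oplus\beta}
\end{equation}
whose composite is a matrix with diagonal entries of class $s$ and all other entries in $H$. Taking $M=k$ shows that there is a map $\alpha_0\colon\syz_jk\to\m$ of class $s$. Fix one. For every $M$, the composite \eqref{eq:factor} is then $\alpha_0^{\oplus\beta}$ plus a matrix with entries in $H$.

By \ref{chu:action} we have $\hat\alpha_0\in\sigma+E^d$, and $\hat\alpha\in E^d$ for $\alpha\in H$. Hence $u\hat\alpha_0v=1$, and $u\hat\alpha v=0$ for $\alpha\in H$. As $H$ is a finitely generated $R$-module, these amount to finitely many relations in $\hE$. So by \ref{chu:stable}, for every large $g$ there are $l\geq0$ and maps
\[
v'\colon\syz_gk\to\syz_{j+l}k,\qquad u'\colon\syz_{1+l}k\to\syz_gk
\]
such that, in the stable category,
\[
u'\circ\syz_l(\alpha_0)\circ v'=\mathrm{id}
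\qquad\text{and}\qquad
u'\circ\syz_l(\alpha)\circ v'=0\ \text{ for all }\alpha\in H .
\]
Choose such a $g$ of the form $h+i(p-h)$ with $i\geq0$, so that $\syz_hk\mid\syz_gk$. None of these choices depends on $M$ or $n$.

Apply $\syz_l$ to \eqref{eq:factor}, and compose with $(v')^{\oplus\beta}$ and $(u')^{\oplus\beta}$. This factors the identity of $(\syz_gk)^\beta$ through $\syz_{n+1+l}M$ in the stable category. By \ref{chu:conventions}, condition (2) holds with $N=l+1$ and $n_0=j+1$.
\end{proof}

Hypersurfaces have to be excluded. For them $\pi^2$ is central, yet condition (1) holds for $k[x]/(x^2)$.

\section{Growth of the number of summands}\label{sec:growth}

In this section $R$ is not a hypersurface and satisfies the conditions of Theorem~\ref{thm:general}. We put $P=\syz_hk$. We first show that copies of $P$ account for a fixed fraction of a fixed syzygy of every module. This is an analogue of Doeblin's condition for Markov chains, and the convergence proof that follows is adapted from that theory; compare \cite{CV}.

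\begin{lemma}\label{lem:upper}
There is a constant $C$ such that, for all modules $X$ and all $n\geq0$,
\[
\beta_n(X)\leq C\,\beta_n(k)\max_{0\leq i\leq e}\beta_i(X).
\]
\end{lemma}

\begin{proof}
The homology of $K\otimes_RX$ consists of $k$-vector spaces in degrees $0,\dots,e$. Replacing $X$ by its minimal resolution and filtering by the degree in that resolution gives
\[
\dim_k\HH(K\otimes_RX)\leq\dim_k\HH(K)\sum_{i=0}^e\beta_i(X).
\]
Since $K$ is minimal, $\beta_n(X)\leq\dim_k\Tor_n^R(K\otimes_RX,k)$. Filtering $K\otimes_RX$ by its soft truncations bounds this by $\sum_i\beta_{n-i}(k)\dim_k\HH_i(K\otimes_RX)$. Finally, $\beta_{n-i}(k)\leq\beta_n(k)$ by \ref{chu:acyclic}.
\end{proof}

Applied to $X=\syz_ik$, the lemma shows that $\beta_{n+i}(k)/\beta_n(k)$ is bounded for each fixed $i$.

\begin{lemma}\label{lem:doeblin}
There are an integer $L>e$ and a real number $0<\gamma<1$ such that every module $M$ has a decomposition $\syz_LM\cong P^m\oplus X$ with
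\[
m\,\beta_n(P)\geq\gamma\,\beta_{n+L}(M)\qquad\text{for all }n\geq0 .
\]
\end{lemma}

\begin{proof}
Take $N$ and $n_0$ from Theorem~\ref{thm:general}(2), and set $L=2(n_0+N)+e$. Let $m=\beta_i(M)$ be the largest of $\beta_{n_0}(M),\dots,\beta_{n_0+e}(M)$. Then $P^m\mid\syz_{i+N}M$. Since $L-i-N\geq n_0+N$, we also have $P\mid\syz_{L-i-N}P$. Hence $P^m\mid\syz_LM$. Applying Lemma~\ref{lem:upper} to $\syz_{n_0}M$, we get
\[
\beta_{n+L}(M)\leq Cm\,\beta_{n+L}(k)\leq C'm\,\beta_n(k)\leq C'm\,\beta_n(P),
\]
with $C'$ independent of $M$ and $n$.
\end{proof}

The following establishes Theorem~\ref{intro:growth}. Note that $h=0$ forces $\depth R=0$, and then every nonfree module has infinite projective dimension.

\begin{theorem}\label{thm:growth}
There are constants $C>0$ and $0<\kappa<1$ with the following property. Let $\chi$ be a real-valued function on isomorphism classes of modules that is additive on direct sums and satisfies $0\leq\chi\leq\beta_0+\beta_1$. Then there is a number $\delta_\chi$ such that
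\[
\left|\frac{\chi(\syz_nM)}{\beta_n(M)}-\delta_\chi\right|\leq C\kappa^n
\]
for all $n\geq L$ and all $M$ of infinite projective dimension. Moreover:
\begin{enumerate}[\rm(1)]
\item The number $\lambda=\delta_{\beta_1}$ exceeds $1$, and for each such $M$ there is $c_M>0$ with $\beta_n(M)=c_M\lambda^n(1+O(\kappa^n))$.
\item If $h=0$, then $\delta_{\krank}\geq\lambda^{-N}>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f_n(M)=\chi(\syz_nM)/\beta_n(M)$. For $n\geq L$, Lemmas~\ref{lem:upper} and~\ref{lem:doeblin} give
\[
\beta_{n+1}(M)\leq\gamma^{-1}m\,\beta_{n-L+1}(P)\leq C''m\,\beta_{n-L}(P)\leq C''\beta_n(M),
\]
with $C''$ independent of $M$ and $n$. So $0\leq f_n(M)\leq1+C''$. Let $J_n$ be the smallest closed interval that contains $f_n(M)$ for all $M$ of infinite projective dimension. Since $f_{n+1}(M)=f_n(\syz_1M)$, we have $J_{n+1}\subseteq J_n$.

Let $n\geq L$, and write $\syz_LM\cong P^m\oplus X$ as in Lemma~\ref{lem:doeblin}. If $X$ has finite projective dimension, then $\syz_nX=0$ because $n>\depth R$, and so $f_{n+L}(M)=f_n(P)$. Otherwise
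\[
f_{n+L}(M)=t\,f_n(P)+(1-t)f_n(X),
\qquad\text{where }\ \gamma\leq t=\frac{m\,\beta_n(P)}{\beta_{n+L}(M)}\leq1 .
\]
In both cases $f_{n+L}(M)$ lies in $\gamma f_n(P)+(1-\gamma)J_n$, an interval that does not depend on $M$. So the length of $J_{n+L}$ is at most $1-\gamma$ times that of $J_n$. The first assertion follows, with $\kappa=(1-\gamma)^{1/L}$ and with $\delta_\chi$ the common point of the $J_n$.

For $\chi=\beta_1$ it says that $\beta_{n+1}(M)/\beta_n(M)=\lambda+O(\kappa^n)$. The Betti numbers of $P$ are unbounded, so Theorem~\ref{thm:general}(2) gives $P^2\mid\syz_qP$ for some $q>0$. Hence $\lambda^q\geq2$. The infinite product of the positive numbers $\beta_{n+1}(M)/(\lambda\beta_n(M))=1+O(\kappa^n)$ converges to a positive limit, and (1) follows. Part (2) follows from the inequality $\krank(\syz_{n+N}M)\geq\beta_n(M)$ for $n\geq n_0$.
\end{proof}

\begin{remark}
In particular, over these rings every infinite Betti sequence is strictly increasing from an index that depends only on $R$. This answers \cite[Problem~4.3.3]{Avr} for them. Under the sole assumption $\syz_hk\mid\syz_pk$, monotonicity along arithmetic progressions is proved in \cite[Proposition~2.10]{CK}. Kimura \cite{Kim} proves uniform upper and lower bounds for ratios of consecutive Betti numbers over arbitrary local rings. For the known asymptotics of Betti numbers over Golod rings, see \cite[\S5.3]{Avr}.
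\end{remark}

\section{Burch case}\label{sec:burch}

In this section $R$ has depth $0$. We may complete $R$, and so we write $R=Q/I$, with $(Q,\n)$ regular and $I\subseteq\n^2$. The \emph{Burch index} of \cite{DE} is
\[
b=\Burch(R)=\dim_k\n/\bigl(\n I:(I:\n)\bigr).
\]
For $f\in I$, write $[f]$ for its class in $I/\n I$.

\begin{definition}\label{dfn:r}
Let $r(R)$ be the dimension of the subspace of $I/\n I\otimes_kI/\n I$ spanned by the elements
\begin{equation}\label{eq:tensors}
[sx]\otimes[s'y]-[sy]\otimes[s'x],\qquad s,s'\in(I:\n),\quad x,y\in\n .
\end{equation}
For $s\in(I:\n)$ and a linear form $\eta$ on $I/\n I$, define $\xi_{s,\eta}\in E^1=\Hom_k(\n/\n^2,k)$ by $\xi_{s,\eta}(x)=\eta[sx]$. These forms span a space of dimension $b$. The value of $\eta\otimes\eta'$ on \eqref{eq:tensors} is
\[
\xi_{s,\eta}(x)\,\xi_{s',\eta'}(y)-\xi_{s,\eta}(y)\,\xi_{s',\eta'}(x),
\]
so $r(R)\geq1$ if and only if $b\geq2$. If there is a single $s$ for which the classes $[sx]$ span a space of dimension $b$, then taking $s'=s$ gives $r(R)\geq\binom b2$.
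\end{definition}

\begin{theorem}\label{thm:burch}
For every module $M$ and every $n\geq1$,
\[
\krank(\syz_{n+4}M)\geq r(R)\,\beta_n(M).
\]
The same holds for $n=0$ if $\soc(R)M=0$, and in particular if $M$ is Golod.
\end{theorem}

\begin{proof}
Let $S=\soc R$, let $\iota\colon S\to\m$ be the inclusion, and let $F$ be the minimal resolution of $M$. If $n\geq1$, or if $n=0$ and $SM=0$, then
\[
SF_n\subseteq\syz_{n+1}M\subseteq\m F_n .
\]
Put $\beta=\beta_n(M)$. Passing to third syzygies gives maps
\[
(\syz_3S)^\beta\longrightarrow\syz_{n+4}M\longrightarrow(\syz_3\m)^\beta
\]
whose composite reduces modulo $\m$ to $\Tor_3^R(\iota,k)^{\oplus\beta}$. Let $U$ be the image of $\soc(\syz_3S)$ in $\syz_3\m\otimes_Rk=\Tor_3^R(\m,k)$. The formula for $k$-rank in \ref{chu:conventions} gives $\krank(\syz_{n+4}M)\geq\beta\dim_kU$. We show that $\dim_kU\geq r(R)$.

Let $x_1,\dots,x_e$ generate $\n$, and let $\ee_1,\dots,\ee_e$ be the corresponding basis of $G_1=K_1$. Given $\eta$, push out the exact sequence of $R$-modules
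\[
0\longrightarrow I/\n I\longrightarrow\n/\n I\longrightarrow\m\longrightarrow0
\]
along $\eta$ to obtain a class $\eta^\flat\in\Ext_R^1(\m,k)$. Write $\eta^\sharp$ for the same class regarded in $E^2$. As a map on $\syz_2k\subseteq G_1$, it sends $s\ee_i$ to $\eta[sx_i]$. The pullback of $\eta^\flat$ along the map $\iota_s\colon k\to\m$, $1\mapsto s$, is $\xi_{s,\eta}$.

The element $\zeta=s'\ee_i\ee_j$ lies in $\soc G_2=\soc(\syz_3k)$, so its image $\zeta_s$ under $\Tor_3^R(\iota_s,k)$ lies in $U$. A derivation representing $\xi=\xi_{s,\eta}$ sends $\zeta$ to $\xi(x_i)s'\ee_j-\xi(x_j)s'\ee_i$. Hence the value of ${\eta'}^\sharp\eta^\flat\in\Ext_R^3(\m,k)$ on $\zeta_s$ is, up to a fixed sign,
\[
\eta[sx_i]\,\eta'[s'x_j]-\eta[sx_j]\,\eta'[s'x_i].
\]
Consider the map $\Tor_3^R(\m,k)\to I/\n I\otimes_kI/\n I$ dual to $\eta\otimes\eta'\mapsto{\eta'}^\sharp\eta^\flat$. We have shown that the image of $U$ contains all the elements \eqref{eq:tensors}. So $\dim_kU\geq r(R)$.

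Finally, if $M$ is Golod, then $\HH_{\geq1}(K)\cdot\HH(K\otimes_RM)=0$; see \cite[4.1]{DM}. Since $\HH_e(K)=S\,\ee_1\cdots\ee_e$ and $K\otimes_RM$ has no nonzero boundaries in degree $e$, this gives $SM=0$.
\end{proof}

\begin{example}
Let $R=k[\![x,y]\!]/(x^3,x^2y)$, a Golod ring of Burch index $2$, and let $M=R/(y)$. Then $\beta_1(M)=1$ and $\syz_2M=(x^2)\cong k$. By \cite[Theorem~1.1]{CDEKPU}, recalled in \ref{chu:golod} below, $\syz_5M\cong\syz_3k\cong k\oplus\m\oplus\m$. This has $k$-rank $1$, so equality holds in Theorem~\ref{thm:burch} for $n=1$.
\end{example}

A nonzero Golod module has $\beta_n(M)\geq\mu(I)^{\lfloor n/2\rfloor}$, where $\mu(I)=\dim_kI/\n I$. So for such a module Theorem~\ref{thm:burch} gives
\[
\krank(\syz_iM)\geq r(R)\,\mu(I)^{\lfloor(i-4)/2\rfloor}\qquad\text{for }i\geq4 .
\]
The next example shows that $r(R)$ cannot be replaced here by $\binom b2$. In it, a single generator of $I$ is responsible for the whole Burch index.

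\begin{example}\label{exa:counter}
We work with graded rings; one may localize at the irrelevant ideal. Fix integers $\ell>e\geq3$. In $Q=k[x_1,\dots,x_e]$ put
\[
\mathfrak q=(x_1^\ell,\dots,x_e^\ell),\qquad
f=x_1^\ell(x_1\cdots x_e)^{\ell-1},\qquad
I=\mathfrak q^2+(f).
\]
Let $R=Q/I$ and $M=Q/\mathfrak q$. We claim that $\Burch(R)=e$, that $M$ is a Golod $R$-module, and that $\krank(\syz_4M)=1$.

The monomial $f$ has degree $D=(e+1)\ell-e$, and $I/\mathfrak q^2\cong k(-D)$. For $j\neq i$ we have $x_j(f/x_i)\in\mathfrak q^2$. So $f/x_i\in(I:\n)$, and for the projection $\eta\colon I/\n I\to I/\mathfrak q^2$ the forms $\xi_{f/x_i,\eta}$ are dual to the $x_i$. Thus $\Burch(R)=e$.

Let $X$ and $Y$ be the minimal $Q$-free resolutions of $R$ and $M$. Each $Y_i$ is generated in degree $i\ell\leq e\ell$. By the exact sequence $0\to k(-D)\to Q/\mathfrak q^2\to R\to0$, for $1\leq i\leq e$ each generator of $X_i$ has degree $(i+1)\ell$ or $D+i-1$. Call these the first and second kind. Degrees of the second kind lie strictly between $e\ell$ and $(e+1)\ell$.

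Choose homogeneous $A_\infty$ structures on $X$ and $Y$ as in \cite{Bur}. Consider an operation with at least two inputs, each a generator of $X_{\geq1}$ or of $Y$. If no input is of the second kind, its value has degree $(i+2)\ell$ in some $X_i$, or degree $(i+1)\ell$ in some $Y_i$. Otherwise its value has degree greater than $(e+1)\ell$ in $X$, or greater than $e\ell$ in $Y$. In no case is this the degree of a generator of the target. So the bar resolution $B$ of $M$ over $R$ is minimal, and $M$ is Golod; see \cite{Bur} or \cite[4.1]{DM}.

A basis of $B$ consists of tensors of generators of $X_{\geq1}$ followed by a generator of $Y$, where $X_i$ is given homological degree $i+1$. So $B_3$ is generated in degrees at least $3\ell$. The degrees in $X_e$ show that $\soc R$ lies in degrees at least $D-1$. Hence $\soc(\syz_4M)\subseteq\soc B_3$ lies in degrees at least $D+3\ell-1$. A basis element of $B_4$ with at most one factor of the second kind has degree at most $D+2\ell$, and only one basis element has two such factors. So $\krank(\syz_4M)\leq1$. By Theorem~\ref{thm:burch} equality holds, and $r(R)=1<\binom e2$.
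\end{example}

\begin{remark}
Theorem~\ref{thm:general} explains the role of Burch index $2$. Suppose that $b\geq1$ and that $R$ is not a hypersurface. Then $k\mid\syz_2k$ by \cite[Theorem~4.1]{DKT}, so $R$ is not a complete intersection by Lemma~\ref{lem:noninner}. Let $z$ be a homogeneous central element of $\pi$, let $\xi=\xi_{s,\eta}$ be nonzero, and let $\sigma\in\hE^{-1}$ be the class of $\iota_s$. Then $c_\sigma(\eta^\sharp)=\pm\xi$. Since $E^{-1}=0$, the proof of Lemma~\ref{lem:center} gives $c_\sigma(z)=0$. Hence $z\xi=\pm\eta^\sharp c_\sigma(z)=0$, and $z\in k\xi$ by the PBW theorem.

So the center vanishes when $b\geq2$. When $b=1$, the conditions of Theorem~\ref{thm:general} hold for $h=0$ exactly when the single element $\xi\in\pi^1$ is not central.
\end{remark}

\section{Golod case}\label{sec:golod}

For Golod rings of any depth, the hypothesis on the center can often be checked on a finite resolution. Let $\widehat R=Q/I$, with $(Q,\n)$ regular and $I\subseteq\n^2$, and let $X$ be the minimal $Q$-free resolution of $\widehat R$.

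\begin{chunk}\label{chu:golod}
We use three facts about a Golod ring $R$. Put $h_i=\dim_k\HH_i(K)$.
\begin{enumerate}[(a)]
\item One has $\syz_{e+1}k\cong\bigoplus_{i=0}^{e-1}(\syz_ik)^{h_{e-i}}$ \cite[Theorem~1.1]{CDEKPU}.
\item The enveloping algebra of $\pi^{\geq2}$ is a free associative algebra on $\sum_{i\geq1}h_i$ generators \cite{Avr86}.
\item There are elements of $G$ whose images are part of an $R$-basis of $G/K$, and whose boundaries are cycles of $K$ representing a basis of $\HH_{\geq1}(K)$. This is visible in Golod's resolution \cite[Theorem~5.2.2]{Avr}, which is isomorphic to $G$ by a comparison map extending the identity of $K$. Consequently the map
\[
\HH_{i-1}(K)\cong\HH_i(G/K)\longrightarrow(G/K)_i\otimes_Rk
\]
is injective for $i\geq2$.
\end{enumerate}
\end{chunk}

\begin{theorem}\label{thm:golod}
Let $R$ be a Golod ring that is not a hypersurface. If the entries of the differentials of $X$ generate $\n$, then the conditions of Theorem~\ref{thm:general} hold with $h=\depth R$.
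\end{theorem}

\begin{proof}
Depth sensitivity of the Koszul complex gives $\HH_{e-h}(K)\neq0$, so $\syz_hk\mid\syz_{e+1}k$ by \ref{chu:golod}(a). The free algebra in \ref{chu:golod}(b) has at least two generators, so the center of $\pi$ lies in degree $1$. Let $\xi\in\pi^1=\Hom_k(\m/\m^2,k)$ be central. Represent it by a derivation $\theta$ of $G$; this restricts to a contraction on $K$.

Apply $\xi$ to the entries of the differential of $G$ to obtain a map $\del_\xi$ on $G\otimes_Rk$. For $a\in E^n$ and $g\in G_{n+1}\otimes_Rk$ we have
\[
(a\xi)(g)=a(\theta g)\qquad\text{and}\qquad(\xi a)(g)=\pm a(\del_\xi g).
\]
Since $\xi$ is central, $\theta\otimes k=\pm\del_\xi$ in each degree.

Let $z\in K_i$ be a cycle with $i\geq2$, and write $z=\del g$ with $g\in G_{i+1}$. Then $\del_\xi g\in K\otimes_Rk$, so $\theta g\in K+\m G$. As $\theta z=-\del(\theta g)$, fact \ref{chu:golod}(c) shows that $\theta z$ is a boundary in $K$. The same holds for $i=1$, since the cycles of $K_1$ lie in $\m K_1$. So $\theta$ induces the zero map on $\HH(K)=\Tor^Q(k,\widehat R)$.

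This induced map is the action of $\xi\in\Ext_Q^1(k,k)$. Computed from $X$ instead, it is given up to sign by applying $\xi$ to the entries of the differential of $X$. These entries generate $\n$, so $\xi=0$.
\end{proof}

\begin{example}
Let $Q=k[\![x,y,z]\!]$, let $J=(xy,xz,yz,x^2-y^2,x^2-z^2)$, and let $R=Q/I$ with $I=xJ$. The ideal $J$ is Gorenstein of height $3$ and is generated by the Pfaffians of a $5\times5$ matrix of linear forms. The entries of that matrix therefore generate $\n$. The matrix also occurs in the resolution $X$ of $R$, in which $X_1$, $X_2$ and $X_3$ are generated in degrees $3$, $4$ and $6$.

All products and Massey products in $\HH_{\geq1}(K)$ vanish for degree reasons, so $R$ is Golod, of depth $0$. Its socle lies in degree $3$, so $\n(I:\n)=\n I$ and $\Burch(R)=0$. Nevertheless, by Theorem~\ref{thm:golod}, $k$ is a direct summand of all high syzygies of every nonfree $R$-module, and the number of copies grows as in Theorem~\ref{intro:growth}.
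\end{example}

\begin{example}
Let $R$ be the local ring at the origin defined by the maximal minors of a generic $m\times n$ matrix, with $2\leq m<n$. The Eagon--Northcott resolution of the ideal is linear, so $R$ is Golod \cite{BF}, and every variable occurs in the differentials. By Theorem~\ref{thm:golod}, the maximal Cohen--Macaulay module $\syz_{\dim R}k$ is a direct summand of all high syzygies of every $R$-module of infinite projective dimension.
\end{example}

\end{document}
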